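\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\tM}{\tilde M}
\newcommand{\tg}{\tilde g}
\newcommand{\End}{\mathrm{End}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\d{\mathrm d}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

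\title{Compact lcK manifolds with reducible Weyl holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact strictly locally conformally K\"ahler manifolds whose K\"ahler cover carries a non-trivial parallel vector field, or equivalently has reducible holonomy. We prove that such a manifold is finitely covered by a Hopf manifold or by an Oeljeklaus--Toma manifold, unless the non-flat factor of its K\"ahler cover has complex dimension at least $3$ and is swept out by entire curves. In particular, the classification is complete for threefolds.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold $(M,g,J)$ of complex dimension $n\ge2$ is locally conformally K\"ahler (lcK) if the lift of $g$ to the universal cover $\tM$ is conformal to a K\"ahler metric $\tg$. The fundamental group acts on $(\tM,\tg)$ by homotheties, and $M$ is {\em strictly} lcK if they are not all isometries. The Levi-Civita connection of $\tg$ descends to a connection $D$ on $M$, called the Weyl connection.

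An lcK manifold thus has two natural holonomy groups. For the Levi-Civita connection of $g$, Moroianu \cite{m} described the compact lcK manifolds with a parallel vector field and raised the general problem of special holonomy, which was then treated by Madani, Moroianu and Pilca \cite{mmp1}. In the strict case only Vaisman manifolds occur.

The holonomy of $D$ depends only on the conformal structure, and is less well understood. Let $M$ be compact and strictly lcK. If $D$ is flat, $M$ is finitely covered by a Hopf manifold \cite{fr}. If its restricted holonomy is irreducible and different from $\mathrm U(n)$, then $\tg$ is Ricci-flat and $M$ is conformally Vaisman \cite{ga}. The reducible non-flat case was at first expected not to occur for any closed non-exact Weyl structure on a compact manifold \cite{bm}, until an example was found in \cite{mn}. Kourganoff \cite{ko} proved that the universal cover is then the product of a Euclidean space $E$ and an irreducible manifold $N$. So $D$ is reducible exactly when $\tM$ has a non-trivial parallel vector field. Riemannian examples are plentiful \cite{fl}, and the case where $N$ is a real surface is described in \cite{ko}, \cite{mmp2}. The known lcK examples come from number fields: they are the Oeljeklaus--Toma manifolds with one complex place \cite{ot}, which include the Inoue surfaces $S^0$.

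This leads to the following question: {\em does every compact strictly lcK manifold with reducible non-flat Weyl connection come from a number field?} We prove that the answer is positive in every dimension provided that $N$ is not swept out by entire curves, and with no hypothesis at all when $\dim_\C N\le2$ (Theorem \ref{main} below). In both situations $E$ is a complex line, $N$ is a polydisc, and $M$ is finitely covered by an Oeljeklaus--Toma manifold. We assume nothing on the fundamental group, on the curvature, or on the complex structure of $N$.

The closures of the flat leaves are orbits of a torus. By Galois conjugation, the linear coordinates on $E$ produce a flat connection for a suitable subtorus. The Hamiltonian part of this action complexifies to a family of tube domains, and the main point (Proposition \ref{key}) is that the flat connection forces their support functions to be pluriharmonic. These functions turn out to be the coordinates of $\tM$. We use Kiselman's partial Legendre transform \cite{ki}, ideas from affine geometry due to Benz\'ecri, Shima and Vey \cite{be}, \cite{sh}, \cite{ve}, and the recent pseudo-effectivity theorem of \cite{go}, \cite{psy}.

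Our result falls short of a complete answer for $n\ge4$. We know of no example in which $N$ is swept out by entire curves, and we expect that there is none, but we can exclude this only when $\dim_\C N\le2$.

\section{Some preliminaries on K\"ahler covers}

Throughout the paper $(M,g,J)$ is a compact connected strictly lcK manifold of complex dimension $n\ge2$, and $\Gamma:=\pi_1(M)$. On $\tM$ we write the Lee form as $\theta=-\d u$. Then $\tg:=e^ug$ is K\"ahler, with K\"ahler form $\omega:=\tg(J\cdot,\cdot)$, and there is a non-trivial morphism $\lambda:\Gamma\to\R_{>0}$ such that
$$\gamma^*u=u+\log\lambda(\gamma),\qquad\gamma^*\omega=\lambda(\gamma)\,\omega,\qquad\forall\gamma\in\Gamma.$$
A function or form on $\tM$ has {\em weight} $k$ if each $\gamma^*$ multiplies it by $\lambda(\gamma)^k$. We write $|\cdot|$ for the norm of $\tg$ and $\|\cdot\|$ for that of the complete metric $g$. We put $\d^cf:=-\d f\circ J$, and abbreviate plurisubharmonic to psh.

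Three results from the literature will be needed. The first one is contained in \cite[Theorem 1.5 and Section 4]{ko}, see also \cite[Section 2]{fl}.

\begin{theorem}\label{kou}
If the restricted holonomy of $D$ is reducible and non-trivial, then $(\tM,\tg)=E\times N$, where $E\neq0$ is a Euclidean space and $N$ is irreducible and non-flat, and $\Gamma$ preserves this splitting. Let $H$ be the identity component of the closure of the image of $\Gamma$ in the group of homotheties of $N$, and let $E$ act on itself by translations. Then $H$ is an abelian group of isometries, and $\Gamma_0:=\Gamma\cap(E\times H)$ is a co-compact lattice in $E\times H$ whose projection to $H$ is dense.
\end{theorem}

The second one says that the Bott--Chern class of $\d^c\theta=\d\d^cu$ is pseudo-effective. It was obtained by Gentili--Otiman \cite{go} and by Pan--Sheng--You \cite{psy}.

\begin{theorem}\label{psef}
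There exists a psh function $v\not\equiv-\infty$ on $\tM$ such that $v-u$ is $\Gamma$-invariant.
\end{theorem}

Let now $K$ be a number field with $s\ge1$ real embeddings $\sigma_1,\dots,\sigma_s$ and $t\ge1$ pairs of complex ones. Let $U$ be a group of totally positive units whose image under $(\log\sigma_1,\dots,\log\sigma_s)$ is a lattice in $\R^s$. The {\em Oeljeklaus--Toma manifold} of type $(s,t)$ defined by these data is the quotient of $\HH^s\times\C^t$ by the affine action of $\cO_K\rtimes U$, where $\HH$ is the upper half-plane \cite{ot}. If all complex embeddings have the same modulus on $U$, it has an lcK structure with K\"ahler potential
\be\label{otp}|z|^2+(\Im w_1\cdots\Im w_s)^{-1/t},\qquad (w,z)\in\HH^s\times\C^t.\ee
The third result is due to Deaconu and Vuletescu \cite{dv}.

\begin{theorem}\label{dv}
An Oeljeklaus--Toma manifold of type $(s,t)$ admits an lcK metric only if $t=1$.
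\end{theorem}

\section{The torus action}

From now on $D$ is assumed reducible and non-flat. The space $E$ is the fixed space of the holonomy group, so it is $J$-invariant and $\omega=\omega_E+\omega_N$. We put $q:=\dim_\C E$. The compact torus $T:=(E\times H)/\Gamma_0$ acts on $\tM/\Gamma_0$ by holomorphic isometries. We view its Lie algebra $\ga$ as a space of commuting vector fields on $\tM$. It contains $E$, and we denote by $\pi:\ga\to E$ the projection along the Lie algebra of $H$.

The representation $\rho(\gamma)X:=\gamma_*X$ of $\Gamma$ on $\ga$ preserves the lattice $\Lambda:=\ker(\exp:\ga\to T)$, and acts on $E$ by similarities of ratio $\lambda^{1/2}$. A subspace is called rational if it is spanned by elements of $\Lambda$. Since $E$ is dense in $T$,
\be\label{dense}\text{the only rational subspace of $\ga$ containing $E$ is $\ga$.}\ee
Averaging over $T$ preserves the transformation laws under $\Gamma$. We may thus assume that the function $v$ of Theorem \ref{psef} is $T$-invariant and, after subtracting a constant, that $v\le u$.

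\begin{lemma}\label{ss}
The restriction of $\rho$ to any finite index subgroup of $\Gamma$ is semisimple and has no non-zero fixed vector.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be such a subgroup. As $E$ is a semisimple module, it is annihilated by the radical of the $\Q$-algebra spanned by $\rho(\Gamma')$. By \eqref{dense} this radical vanishes. The fixed space of $\Gamma'$ is therefore complementary to $\sum_{\gamma\in\Gamma'}(\rho(\gamma)-1)\ga$. This last space is rational, and it contains $E$ because $\lambda$ is non-trivial on $\Gamma'$.
\end{proof}

\begin{lemma}\label{flat}
There exist a rational $\Gamma$-invariant subspace $\gt\subset\ga$ with $\pi(\gt)=E$, and a closed $T$-invariant $\gt$-valued $1$-form $\alpha$ on $\tM$, such that $\gamma^*\alpha=\rho(\gamma)\alpha$ for $\gamma\in\Gamma$ and $\alpha(X)=X$ for $X\in\gt$.
\end{lemma}
\begin{proof}
Every class in $H^1(\Gamma,\ga)$ is represented by a closed equivariant $\ga$-valued $1$-form $\alpha$ on $\tM$, which may be taken $T$-invariant by averaging. Then $\alpha(X)$ is constant for $X\in\ga$. The endomorphism $X\mapsto\alpha(X)$ commutes with $\rho$, and is obtained by composing a cocycle with $\exp:\Lambda\to\Gamma_0$. Since $\Gamma$ is finitely generated, $H^1(\Gamma,\ga)=H^1(\Gamma,\Lambda\otimes\Q)\otimes\R$. Hence the endomorphisms obtained in this way form a left ideal of the semisimple algebra $\End_\Gamma(\ga)$ which is defined over $\Q$. It is generated by a rational idempotent $e$. The differential of the projection $\tM\to E$ shows that $\pi$ belongs to this ideal, so $\pi e=\pi$. We take $\gt:=e\ga$, and compose with $e$ a form which represents $e$.
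\end{proof}

A primitive of $\alpha$ shows that $\gt$ acts freely and identifies $\tM$ with $\gt\times B$, where $B:=\tM/\gt$ is simply connected.

For $X,Y\in\gt$ the function $\Omega(X,Y):=\omega(X,Y)$ is constant, and $\rho(\gamma)^*\Omega=\lambda(\gamma)\Omega$. Replacing $\omega_N$ by a small positive multiple changes neither $J$, nor $D$, nor $\lambda$. Since $\pi(\gt)=E$, we may thus assume that $\Omega$ has rank $2t\ge2q$. Let $\gh\subset\gt$ be its kernel and $s:=\dim\gh$. The determinant of $\rho$ is $\pm1$ on $\gt$ and $\lambda^t$ on $\gt/\gh$, so
\be\label{det}|\det\rho|_\gh|=\lambda^{-t}.\ee
In particular $s\ge1$. Moreover $\gh\cap E=0$, again because $\pi(\gt)=E$. The space $J\gh$ is orthogonal to $\gt$ at every point, whence $s+t\le n$.

We fix an equivariant projection $\gt\to\gh$, through which each $\ell\in\gh^*$ extends to $\gt$, and we let $\xi_\ell$ be a primitive of $\ell\circ\alpha$. Thus $X(\xi_\ell)=\ell(X)$ for $X\in\gh$. We denote by $h_x(\ell)$ the square norm of $\ell$ for the scalar product dual to $\tg_x|_\gh$. There is a constant $C$ such that, at every $x\in\tM$,
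\be\label{unif}\big\|\d\|Y\|\big\|\le C\|Y\|,\qquad|\d\xi_\ell|^2\le C\,h_x(\ell),\qquad\forall\,Y\in\gh,\ \ell\in\gh^*.\ee
Indeed, the corresponding ratios are continuous $\Gamma$-invariant functions on $\tM\times\mathbb P(\gh)$ and $\tM\times\mathbb P(\gh^*)$, and $M$ is compact.

\section{The complexified orbits}

For $x\in\tM$, let $\cD_x$ be the set of $Y\in\gh$ such that the integral curve of $JY$ through $x$ is defined on $[0,1]$, and let $\phi_Y(x)$ be its endpoint. The set $\cD_x$ is open and star-shaped, and by compactness of $M$ there is $c>0$ such that
\be\label{ball}\{Y\in\gh:\ \|Y\|_x\le c\}\subset\cD_x,\qquad\forall x\in\tM.\ee
Let $\mu:\tM\to\gh^*$ be a moment map, $\d\langle\mu,X\rangle=\omega(X,\cdot)$. It is $\gt$-invariant. The function
$$\Psi_x(Y):=\int_0^1\langle\mu(\phi_{\tau Y}(x)),Y\rangle\,\d\tau,\qquad Y\in\cD_x,$$
has differential $\mu(\phi_Y(x))$, and its Hessian is the value of $\tg|_\gh$ at $\phi_Y(x)$.

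The map $X+iY\mapsto\exp(X)\phi_Y(x)$ is holomorphic. As $v$ is psh and $\gh$-invariant, the function $Y\mapsto v(\phi_Y(x))$ is either identically $-\infty$, or finite and locally convex on $\cD_x$. We put
$$P:=\{v=-\infty\}\ \text{ if } s\ge2,\qquad P:=\emptyset\ \text{ if } s=1.$$
This is a pluripolar set, invariant under $\Gamma$, $T$ and the maps $\phi_Y$.

\begin{lemma}\label{convex}
If $x\notin P$, then $\cD_x$ is convex and $\Psi_x$ tends to $+\infty$ at each of its boundary points.
\end{lemma}
\begin{proof}
Suppose that $\tau Y\in\cD_x$ for $0\le\tau<1$ but $Y\notin\cD_x$, and let $r(\tau)$ be the value of $\|Y\|^{-1}$ at $\phi_{\tau Y}(x)$. By \eqref{unif}, $|r'|\le C$. The curve $\phi_{\tau Y}(x)$ has infinite $g$-length, so $r(\tau)\to0$ as $\tau\to1$, and $r(\tau)\le C(1-\tau)$.

The function $u$ is bounded from below on this curve. For $s\ge2$ this follows from $u\ge v$ and the convexity of $v$. For $s=1$ it follows from \eqref{det}, which shows that $e^{-tu}\|Y\|$ is $\Gamma$-invariant. Consequently
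$$\frac{\d^2}{\d\tau^2}\Psi_x(\tau Y)=\frac{e^u}{r^2}\ge\frac{c'}{(1-\tau)^2}$$
for some $c'>0$, and $\Psi_x(\tau Y)\to+\infty$.

Let now $Y_0,Y_1\in\cD_x$. As long as the segment $[\tau Y_0,\tau Y_1]$, $\tau\le1$, is contained in $\cD_x$, the function $\Psi_x$ is bounded on it by its values at the endpoints, hence uniformly in $\tau$. By the above, these segments never leave $\cD_x$. So $\cD_x$ is convex. Finally, a convex function whose radial limit at a boundary point is $+\infty$ tends to $+\infty$ at that point.
\end{proof}

Since the flows commute, Lemma \ref{convex} gives
\be\label{shift}\cD_{\phi_Y(x)}=\cD_x-Y,\qquad\forall\,x\notin P,\ Y\in\cD_x.\ee

Let $\Delta$ be a small ball of complex dimension $n-s$, holomorphically embedded in $\tM$ and transverse to $\gh\oplus J\gh$. We assume that it is relatively compact in a larger such ball. The map $(b,X+iY)\mapsto\exp(X)\phi_Y(b)$ is a local biholomorphism on
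$$\{(b,X+iY)\in\Delta\times(\gh\otimes\C):\ Y\in\cD_b\}.$$
If $\psi$ is a potential of $\omega|_\Delta$, the pull-back of $\omega$ is $\d\d^c\Psi$, where $\Psi(b,Y):=\psi(b)+\Psi_b(Y)$. Indeed, the difference is a closed $(1,1)$-form which is annihilated by $\gh$, hence by $J\gh$, and whose restriction to $\Delta$ vanishes. Note that
\be\label{lower}\Psi(b,Y)\ge\psi(b)+\langle\mu(b),Y\rangle.\ee

We will use Kiselman's minimum principle \cite{ki} in the following elementary form. Let $\chi$ be a smooth convex function on $\gh$. Suppose that $\Psi(b,\cdot)+\chi$ attains its minimum $\Phi(b)$ for all $b$ outside a pluripolar set $P'\supset P\cap\Delta$. The minimum point is the unique critical point and is non-degenerate, so it extends to a smooth map on an open set $\Delta_0\supset\Delta\setminus P'$. Differentiating twice, we get on $\Delta_0$
\be\label{schur}\d\d^c\Phi(\eta,J\eta)=\d\d^c(\Psi+\chi)(\hat\eta,J\hat\eta),\ee
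where $\hat\eta$ is the lift of $\eta\in T\Delta$ to the minimum point which is orthogonal to $\gh\oplus J\gh$ for the K\"ahler form $\d\d^c(\Psi+\chi)$. Thus $\Phi$ is psh on $\Delta_0$. It is bounded from above by $\psi+\chi(0)$, so it extends to a psh function across the closed pluripolar set $\Delta\setminus\Delta_0$.

Consider the support functions
$$S_x(\ell):=\sup_{Y\in\cD_x}\ell(Y)\in[0,+\infty],\qquad\ell\in\gh^*.$$

\begin{lemma}\label{supp}
For each $\ell\in\gh^*$, either $S_x(\ell)=+\infty$ for all $x\notin P$, or the function $x\mapsto-S_x(\ell)$ coincides outside $P$ with a psh function on $\tM$ which is not identically $-\infty$.
\end{lemma}
\begin{proof}
Fix a Euclidean norm $|\cdot|_0$ on $\gh$. By \eqref{lower} there is a constant $C'$ such that $\Psi+|Y|_0^2+C'\ge0$. For $b\notin P$ and $\tau>0$, the minimum
$$\min_{Y\in\cD_b}\Big(\tfrac1\tau\big(\Psi(b,Y)+|Y|_0^2+C'\big)-\ell(Y)\Big)$$
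is attained, by Lemma \ref{convex}. It extends to a psh function of $b\in\Delta$, and it decreases to $-S_b(\ell)$ as $\tau\to\infty$. By \eqref{shift}, $S_{\exp(X)\phi_Y(b)}(\ell)=S_b(\ell)-\ell(Y)$. This proves the lemma near every point, and $\tM$ is connected.
\end{proof}

Let $\cB\subset\gh^*$ be the set of those $\ell$ for which the second possibility holds. It is a $\Gamma$-invariant convex cone, and we denote its interior by $\cB^\circ$. If $\cB^\circ$ is empty, then $\cB$ is annihilated by some non-zero $X\in\gh$, and $\R X\subset\cD_x$ for all $x\notin P$. Since $X\notin E$, we obtain:

\begin{lemma}\label{entire}
If $\cB^\circ=\emptyset$, then $N$ carries a non-zero holomorphic vector field whose complex orbit through almost every point is an entire curve.
\end{lemma}

We come to the main step of the proof, in which the closed form $\alpha$ is used.

\begin{prop}\label{key}
For every $\ell\in\cB^\circ$ there is a pluriharmonic function $y_\ell$ on $\tM$ such that $y_\ell(x)=S_x(\ell)$ for all $x\notin P$.
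\end{prop}
\begin{proof}
By Lemma \ref{supp} it suffices to show that $\d\d^cS_b(\ell)=0$ on $\Delta$ in the sense of distributions. Choose a basis $\ell_1,\dots,\ell_s\in\cB$ of $\gh^*$ in which $\ell$ has positive coordinates. The function $S(b):=\sum_jS_b(\ell_j)$ is integrable on $\Delta$. Let $P'$ be the pluripolar set of points of $\Delta$ which belong to $P$ or at which $S$ is infinite. Below, $C$ denotes constants independent of $\tau$.

For $\tau$ large, the coordinates of $\tau\ell-\mu(b)$ lie between $1$ and $C\tau$ for all $b\in\Delta$. By \eqref{lower} and Lemma \ref{convex}, for $b\notin P'$ the function $\Psi(b,\cdot)-\tau\ell$ attains its minimum $\Phi_\tau(b)$ at a point $Y_\tau(b)$, and
$$\psi(b)-S_b(\tau\ell-\mu(b))\le\Phi_\tau(b)\le\psi(b).$$
It follows that $|\Phi_\tau|\le C\tau(1+S)$ and that $\Phi_\tau/\tau\to-S_b(\ell)$, pointwise outside $P'$ and in $L^1$. As $\Phi_\tau$ is psh, on any ball $\Delta'\Subset\Delta$ we have
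\be\label{mass}\int_{\Delta'}\operatorname{tr}\d\d^c\Phi_\tau\le C\tau,\ee
where the trace is taken with respect to a fixed flat metric.

The point $x_\tau(b):=\phi_{Y_\tau(b)}(b)$ is characterized by $\mu(x_\tau)=\tau\ell$. Writing $h_\tau(b):=h_{x_\tau(b)}(\ell)$ and differentiating with respect to $\tau$, we get
$$\partial_\tau\Phi_\tau=-\ell(Y_\tau),\qquad\partial_\tau\,\ell(Y_\tau)=h_\tau.$$
So $\ell(Y_\tau)$ increases with $\tau$, and it lies between the integrable functions $\Phi_{\tau-1}-\Phi_\tau$ and $S_b(\ell)$. Therefore
\be\label{small}\varepsilon(\tau):=\int_\tau^{2\tau}\!\!\int_{\Delta'}h_{\tau'}\,\d\tau'\longrightarrow0\qquad(\tau\to\infty).\ee

The function $f:=\xi_\ell-\ell(X)-i\ell(Y)$ of $(b,X+iY)$ is $\gh$-invariant and satisfies $\bar\partial f=\bar\partial\xi_\ell$. Put $f_\tau(b):=f(b,iY_\tau(b))$. The graph of $iY_\tau$ is contained in a level set of $\mu$, so its tangent vector over $\eta\in T\Delta$ differs from $\hat\eta$ by an element of $\gh$. Hence $\d f_\tau(\eta)=\d f(\hat\eta)$. The lift $\eta\mapsto\hat\eta$ being complex linear, we get $\bar\partial f_\tau(\eta)=\bar\partial\xi_\ell(\hat\eta)$. From \eqref{unif} and \eqref{schur} we deduce
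\be\label{est}|\bar\partial f_\tau|^2\le C\,h_\tau\operatorname{tr}\d\d^c\Phi_\tau\ee
wherever $Y_\tau$ is defined and smooth.

The average $F_\tau:=\frac1\tau\int_\tau^{2\tau}f_{\tau'}\,\d\tau'$ is smooth on an open set $\Delta_0\supset\Delta\setminus P'$. By \eqref{mass}, \eqref{est} and the Cauchy--Schwarz inequality,
\be\label{dbar}\int_{\Delta'\cap\Delta_0}|\bar\partial F_\tau|\le C\sqrt{\varepsilon(\tau)}.\ee
Its imaginary part $(\Phi_{2\tau}-\Phi_\tau)/\tau$ is a difference of psh functions, so it has locally integrable gradient. By \eqref{dbar}, the same holds for its real part on $\Delta_0$. The closed set $\Delta\setminus\Delta_0$ is pluripolar, so almost every real line parallel to a coordinate axis avoids it. Consequently $F_\tau\in W^{1,1}_{\rm loc}(\Delta)$, and by \eqref{small} and \eqref{dbar}, $\bar\partial F_\tau\to0$ as distributions. Thus $\d\d^c\Im F_\tau\to0$. Since $\Im F_\tau\to-S_b(\ell)$ in $L^1$, the proof is complete.
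\end{proof}

\section{Tube domains and number fields}

In this section we assume that $\cB^\circ\ne\emptyset$. The closed convex cone
$$\cC:=\{Y\in\gh:\ \ell(Y)\le0\ \ \forall\ell\in\cB\}$$
is then $\Gamma$-invariant and contains no line.

\begin{lemma}\label{cone}
The interior $\cC^\circ$ of $\cC$ is non-empty, and there is a $T$-invariant pluriharmonic surjection $y:\tM\to\cC^\circ$ such that
$$y\circ\gamma=\rho(\gamma)y,\qquad\d y(JY)=Y,\qquad\forall\,\gamma\in\Gamma,\ Y\in\gh.$$
\end{lemma}
\begin{proof}
Since $\tM\setminus P$ is dense, $y_\ell(x)$ is convex and positively homogeneous in $\ell\in\cB^\circ$ for every $x$, and is therefore continuous in $(x,\ell)$. Put
$$Q_x:=\{Y\in\gh:\ \ell(Y)\le y_\ell(x)\ \ \forall\ell\in\cB^\circ\}.$$
For $x\notin P$ this is the closure of $\cD_x$. For all $x$ it contains $\cC$ and the ball \eqref{ball}, and $Q_{\gamma x}=\rho(\gamma)Q_x$. We will use the following obvious fact: if $x_k$ stays in a compact set and $Y_k\in Q_{x_k}$ tends to infinity, then all limit directions of $Y_k$ belong to $\cC$.

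Let $W$ be a $\Gamma$-invariant complement to the span of $\cC$. By this fact and the compactness of $M$, there is $R>0$ such that $\|Y\|_x\le R$ for all $x$ and all $Y\in Q_x\cap W$. Take $x\notin P$ and $Y\in\cD_x\cap W$. By \eqref{shift}, $-Y\in Q_{\phi_Y(x)}$, so $\frac cRY\in Q_{\phi_Y(x)}$, that is, $(1+\frac cR)Y\in Q_x$. As $Q_x\cap W$ is bounded, this forces $W=0$. Thus $\cC^\circ\ne\emptyset$.

Fix $x\notin P$ and $Y_0\in\cC^\circ$. Along a subsequence of integers $k$, there are $\gamma_k\in\Gamma$ such that $x_k:=\gamma_k\phi_{kY_0}(x)$ converges to some $x_\infty$. The maps $A_k:=k\rho(\gamma_k)|_\gh$ preserve $\cC$, and
$$Q_{x_k}=A_k\big(\tfrac1kQ_x-Y_0\big).$$
The vectors $-A_kY_0$ belong to $Q_{x_k}\cap(-\cC)$, so they are bounded. Since $Y_0\in\cC^\circ$ and $\cC$ contains no line, the maps $A_k$ are bounded. The sets $Q_{x_k}$ contain a fixed ball centered at $0$, and $A_k^{-1}$ maps this ball into the bounded set $(Q_x-Y_0)\cap(Y_0-Q_x)$. We may thus assume that $A_k$ converges to an automorphism $A$ of $\cC$. Then for every $\ell\in\cB^\circ$,
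$$y_\ell(x_\infty)=\lim\Big(\tfrac1k\,y_{\ell\circ A_k}(x)-\ell(A_kY_0)\Big)=-\ell(AY_0).$$
For $\ell,\ell'\in\cB^\circ$, the non-negative pluriharmonic function $y_\ell+y_{\ell'}-y_{\ell+\ell'}$ therefore vanishes at $x_\infty$, hence everywhere. So $y_\ell=-\ell\circ y$ for a pluriharmonic map $y:\tM\to\gh$, which takes values in $\cC^\circ$ by \eqref{ball}. For $x\notin P$ we have $\cD_x=\cC^\circ-y(x)$, and $y(\phi_Y(x))=y(x)+Y$ by \eqref{shift}. The lemma follows.
\end{proof}

Let $w:\tM\to\gh\otimes\C$ be a holomorphic map with $\Im w=y$. For $X\in\gt$, the holomorphic function $\d w(X)$ is real, hence constant, and it equals $X$ if $X\in\gh$. Thus $w$ is a submersion, and
$$\gt=\gs\oplus\gh,\qquad\gs:=\{X\in\gt:\ \d w(X)=0\},$$
is a $\Gamma$-invariant splitting, with $\dim\gs=2t$.

\begin{lemma}\label{tube}
We have $n=s+t$. The space $\gs$ has a Hermitian structure for which $\lambda^{-1/2}\rho$ is unitary, and $\tM$ is biholomorphic to $\gs\times(\gh+i\cC^\circ)$. In these coordinates each $\gamma\in\Gamma$ is the composition of $\rho(\gamma)$ with a translation by an element of $\gt$.
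\end{lemma}
\begin{proof}
Let $\varphi(Y):=\int_{\cB^\circ}e^{\ell(Y)}\d\ell$ be the characteristic function of $\cC^\circ$. It satisfies $\varphi\circ A=|\det A|^{-1}\varphi$ for every automorphism $A$ of $\cC$. In particular it is homogeneous of degree $-s$, and by \eqref{det} the function $\varphi\circ y$ has weight $t$. Let $\nu$ be a constant volume form on $\gh$, let $Z$ be the Euler vector field of $\gh$, and put $m:=n-s$. The $(2n-1)$-form
$$\beta:=y^*\big(\varphi^{2-m/t}\,Z\lrcorner\,\nu\big)\wedge(\Re w)^*\nu\wedge\omega^m$$
has weight $(2t-m)-2t+m=0$, so it descends to $M$. Its differential is
$$\d\beta=s\Big(\frac mt-1\Big)\,y^*\big(\varphi^{2-m/t}\nu\big)\wedge(\Re w)^*\nu\wedge\omega^m.$$
As $w$ is a holomorphic submersion, this is a volume form unless $m=t$. The Stokes Theorem gives $m=t$.

It follows that $y$ induces a local diffeomorphism $B\to\cC^\circ$. The Hessian of $\log\varphi$ is an invariant Riemannian metric on $\cC^\circ$. Its pull-back to $B$ is complete, because $\Gamma$ acts co-compactly on $B$. So $B\to\cC^\circ$ is a covering, hence a diffeomorphism.

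The commuting holomorphic vector fields of $\gt\oplus J\gh$ now form a frame of $T\tM$. The fields of $\gs$ span $\ker\d w$, which is $J$-invariant. Since $J$ is preserved by the frame, it induces a constant complex structure on $\gs$, which is compatible with $\Omega$ and commutes with $\rho$. The dual coframe is closed and equivariant, and its primitive identifies $\tM$ with $\gt\times\cC^\circ$, the second component being $y$. This gives the required coordinates.
\end{proof}

\begin{lemma}\label{arith}
We have $q=t=1$, and $M$ is finitely covered by an Oeljeklaus--Toma manifold of type $(n-1,1)$.
\end{lemma}
\begin{proof}
Let $U$ be the image of $\Gamma$ in $\mathrm{GL}(\gt)$. The kernel of $\Gamma\to U$ is a discrete group of translations containing $\Lambda\cap\gt$, hence a lattice $\Lambda_1\subset\gt$. The group $U$ preserves $\Lambda_1$ and acts co-compactly on $\cC^\circ$.

We first decompose $\cC$, following Vey \cite{ve}. Every $e\in\End_U(\gh)$ defines a $U$-invariant vector field on $\cC^\circ$, which is complete by co-compactness. So $\exp(e)$ preserves $\cC$. If $p\in\End_U(\gh)$ is idempotent, then $p=\lim_{\tau\to\infty}\exp(\tau(p-1))$ maps $\cC$ into itself. If moreover $-p$ has a square root in $p\End_U(\gh)p$, then $1-2p$ is an exponential, whence $\pm p\,\cC\subset\cC$ and $p=0$. The semisimple algebra $\End_U(\gh)$ is therefore isomorphic to $\R^r$. In other words,
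$$\gh=V_1\oplus\dots\oplus V_r,\qquad\cC=\cC_1\oplus\dots\oplus\cC_r,$$
where the $V_j$ are absolutely irreducible and pairwise non-isomorphic, and $\cC_j\subset V_j$.

Put $\chi_j:=|\det\rho|_{V_j}|$. The logarithms of the characteristic functions of the cones $\cC_j$ map $\cC^\circ$ equivariantly onto $\R^r$. By co-compactness, the morphisms $\log\chi_j$ are linearly independent, and by \eqref{det} their sum is $-t\log\lambda$. In particular no $V_j$ is isomorphic to a summand of $\gs$. An invariant subspace of $\gt$ is thus the sum of some of the $V_j$ and of a subspace of $\gs$. If it is rational, the determinant of $\rho$ on it is $\pm1$, which by linear independence is possible only for $0$ and $\gt$. Hence $\Lambda_1\otimes\Q$ is irreducible, and $K:=\End_U(\Lambda_1\otimes\Q)$ is a division algebra with
$$K\otimes\R=\R^r\times\End_U(\gs).$$
So $K$ embeds in $\R$, and is a number field. Its places $\sigma_1,\dots,\sigma_r$ corresponding to the $V_j$ are real. All other places are complex, because $\End_U(\gs)$ contains a complex structure.

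Write $\Lambda_1\otimes\Q=K^d$, and let $\rho_\sigma:U\to\mathrm{GL}_d(\C)$ be the representation given by an embedding $\sigma$ of $K$. Fix a complex embedding $\sigma_0$. By Lemma \ref{tube}, $\rho_{\bar\sigma_0}$ is isomorphic to the dual of $\rho_{\sigma_0}$ twisted by a character. Applying a field automorphism of $\C$ which takes $\sigma_0$ to $\sigma_1$, we find an embedding $\sigma'\ne\sigma_1$ such that $\rho_{\sigma'}$ is the dual of $\rho_{\sigma_1}$ twisted by a character.

Suppose that $d\ge2$. Take a sequence in $\cC^\circ$ whose first component tends to a non-zero boundary point of $\cC_1$, the other components being fixed. By co-compactness there are elements of $U$ which bring it back to a compact set. They are unbounded in $\mathrm{PGL}(V_1)$ and bounded in $\mathrm{PGL}(V_j)$ for $j\ge2$. They are also projectively bounded at every complex place, by Lemma \ref{tube}. This contradicts the existence of $\sigma'$.

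Thus $d=1$ and $r=s$. We identify $\Lambda_1\otimes\Q$ with $K$ so that $\cC^\circ$ is the positive orthant. Then $U$ is a group of totally positive units, on which the $t$ complex places all have modulus $\lambda^{1/2}$. Its image under $(\log\sigma_1,\dots,\log\sigma_s)$ is co-compact. It is discrete, since by \eqref{det} a bound at the real places gives a bound at all places. By \eqref{otp} and Theorem \ref{dv} we get $t=1$, and so $q=1$.

Finally, choose $\gamma_0\in\Gamma$ with linear part $u_0\ne1$, and put the origin of $\gt$ at its fixed point. Taking commutators with $\gamma_0$ shows that the translation parts of all elements of $\Gamma$ lie in the lattice $\Lambda_2:=(u_0-1)^{-1}\Lambda_1$. So $\Gamma$ has finite index in $\Lambda_2\rtimes U$. It therefore contains, with finite index, a group $k\cO_K\rtimes U'$, where $k\ge1$ is an integer and $U'\subset U$ has finite index. This group is conjugate to $\cO_K\rtimes U'$ by a homothety of $\HH^s\times\C$.
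\end{proof}

\section{Non-flat factors of small dimension and the classification}

It remains to show that the situation of Lemma \ref{entire} does not occur in low dimensions.

\begin{lemma}\label{low}
If $\dim_\C N\le2$, then $\cB^\circ\ne\emptyset$.
\end{lemma}
\begin{proof}
Assume that $\cB^\circ=\emptyset$, so that $\cD_x$ contains a line for every $x\notin P$. Since $t\ge q\ge n-2$ and $s+t\le n$, there are two cases.

\smallskip
{\bf Case 1: $s+t=n$ and $s\le2$.} The fields of $\gt\oplus J\gh$ span $T\tM$, so $P$ is open, hence empty. The fields of $J\gh$ induce a commuting frame on the simply connected manifold $B$, and so a developing map $B\to\gh$. By \eqref{shift}, the images of the open maps $\cD_x\to B$, $Y\mapsto\phi_Y(x)$, are equal or disjoint. Thus $B$ is identified with the convex domain $\cD_x$, on which $\Gamma$ acts by affine maps with linear part $\rho|_\gh$.

The image of $\Gamma$ acts properly and co-compactly, because $\gt/(\Lambda\cap\gt)$ is compact. By Selberg's lemma and Benz\'ecri's theorem that closed affine surfaces have zero Euler characteristic \cite{be}, it has a finite index subgroup isomorphic to $\Z^s$. By Lemma \ref{ss}, some element of this subgroup has no eigenvalue $1$, so the subgroup fixes a point $o\in\gh$. Let $L\ne0$ be the space of directions of the lines contained in $\cD_x$, and let $L'$ be an invariant complement. Then $\Z^s$ acts properly on the non-empty convex set $\cD_x\cap(o+L')$. This is absurd, as that set has dimension less than $s$.

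\smallskip
{\bf Case 2: $s=1$ and $t=q=n-2$.} After passing to a double cover, $\rho$ acts on $\gh=\R X$ by $\lambda^{-t}$. In particular $\pi(X)=0$, so $X$ is a vector field on the complex surface $N$. As $P=\emptyset$, the flow $\phi_\tau$ of $JX$ is complete.

We first construct a $T$-invariant psh function $f\ge0$, $f\not\equiv0$, of weight $t$, which is invariant under $\phi_\tau$. If $v$ is invariant, we take $f:=e^{tv}$. Otherwise, changing the sign of $X$ if necessary, the convex function $v(\phi_\tau(x))$ tends to $+\infty$ as $\tau\to+\infty$ for some $x$. For $a\in\R$ and $v(x)<a$, put
$$\tau_a(x):=\sup\{\tau:\ v(\phi_\tau(x))<a\}.$$
By Kiselman's minimum principle \cite{ki}, applied to the pseudoconvex set $\{(x,\zeta):v(\phi_{\Im\zeta}(x))<a\}$, the function $-\tau_a$ is psh. On any relatively compact domain of $\tM$ it is defined and not identically $-\infty$ for $a$ large. Moreover $\tau_a$ is positive, concave in $a$, and tends to $+\infty$ with $a$. Concavity gives
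$$\tau_a\le\tau_{a+a'}\le\Big(1+\frac{a'}{a-v}\Big)\tau_a\qquad(a'\ge0),$$
and by definition
$$\tau_a\circ\phi_\tau=\tau_a-\tau,\qquad\tau_{a+\log\lambda(\gamma)}\circ\gamma=\lambda(\gamma)^{-t}\tau_a.$$
Divide $\tau_a$ by its integral over a fixed ball. As $a\to\infty$, a subsequence converges in $L^1_{\rm loc}$ to a positive function $F$ such that $-F$ is psh and not identically $-\infty$. By the above relations, $F$ is invariant under $T$ and $\phi_\tau$ and has weight $-t$. We take $f:=1/F$.

We now use the equations of LeBrun's Ansatz \cite{lb} on $N$. The quotient $N/\R X$ has local coordinates $(b,p)$, where $b$ is a holomorphic coordinate transverse to the orbits and $p:=\langle\mu,X\rangle$. Let $\omega_p$ be the reduced K\"ahler form at level $p$ and let $h:=|X|^{-2}$. As in the proof of Proposition \ref{key}, we have $\omega_p=\d\d^c\Phi_p$ and $\partial_p^2\Phi_p=-h$ locally, where $\d\d^c$ acts in the variable $b$. Hence $\partial_p^2\omega_p=-\d\d^ch$. Since $f$ depends on $b$ alone, the $2$-form with locally integrable coefficients
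$$\beta:=(h\,\d^cf-f\,\d^ch)\wedge\d p-f\,\partial_p\omega_p$$
satisfies $\d\beta=h\,\d\d^cf\wedge\d p$. It is independent of the choice of $b$, and it has weight $0$ because $f$, $h$, $\d p$ and $\omega_p$ have weights $t$, $-2t-1$, $t+1$ and $1$. For $\ell\ne0$, the closed form $\d\xi_\ell\wedge\omega_E^t$ also has weight $0$. The Stokes Theorem on $M$ gives
$$\int_Mh\,\d\d^cf\wedge\d p\wedge\d\xi_\ell\wedge\omega_E^t=0.$$
The integrand has a sign, and $\d\xi_\ell(X)\neq0$, so $\d\d^cf=0$. Thus $f$ is smooth and positive. For $k:=1+(n-1)/t$, the form $f^{-k}\d^cf\wedge\omega^{n-1}$ has weight $0$, and its differential is $-kf^{-k-1}\d f\wedge\d^cf\wedge\omega^{n-1}$. By the Stokes Theorem again, $f$ is constant. This is impossible, as $f$ has weight $t>0$.
\end{proof}

If $D$ is flat, Fried's theorem \cite{fr} shows that $\tM$ is $\C^n\setminus\{0\}$ with its standard K\"ahler structure, and $\Gamma$ has a cyclic subgroup of finite index generated by a linear contraction. In the situation of Lemma \ref{arith}, the leaves of $E$ are entire curves of $\HH^{n-1}\times\C$, so $N$ is biholomorphic to $\HH^{n-1}$. Together with Lemmas \ref{entire} and \ref{low}, this establishes our main result.

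\begin{theorem}\label{main}
Let $(M,g,J)$ be a compact connected strictly lcK manifold of complex dimension $n\ge2$ whose Weyl connection $D$ has reducible restricted holonomy. Then exactly one of the following holds:
\begin{enumerate}
\item[(i)] $D$ is flat, and $M$ is finitely covered by a Hopf manifold.
\item[(ii)] The K\"ahler cover is the product of a flat complex line and a K\"ahler manifold biholomorphic to $\HH^{n-1}$, and $M$ is finitely covered by an Oeljeklaus--Toma manifold of type $(n-1,1)$.
\item[(iii)] The non-flat factor $N$ of the K\"ahler cover has complex dimension at least $3$, and carries a non-zero holomorphic vector field whose complex orbit through almost every point is an entire curve.
\end{enumerate}
In particular, {\rm (i)} or {\rm (ii)} holds whenever $n\le3$. It also holds in every dimension if $N$ is Kobayashi hyperbolic, or merely has a subset of positive measure which meets no entire curve.
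\end{theorem}

\begin{cor}
The restricted holonomy group of the Weyl connection of a compact strictly lcK threefold $M$ is $\mathrm U(3)$, except in the following cases: it is $\mathrm{SU}(3)$ and $M$ is conformally Vaisman; it is $\mathrm U(2)$ and $M$ is finitely covered by an Oeljeklaus--Toma manifold; it is trivial and $M$ is finitely covered by a Hopf manifold.
\end{cor}
\begin{proof}
A manifold with a non-isometric homothety and with curvature of constant non-zero norm cannot exist, so neither $\tM$ nor $N$ is locally symmetric unless it is flat. By Berger's theorem and Theorem \ref{main}, the holonomy group is $\mathrm U(3)$, $\mathrm{SU}(3)$, $\mathrm U(2)$, $\mathrm{SU}(2)$ or trivial. If $\tg$ is Ricci-flat, the Gauduchon metric of $M$ has parallel Lee form \cite{ga}. Then $M$ is conformally Vaisman and $\tM$ is the cone over a complete manifold, which is flat or irreducible \cite{gal}. This excludes $\mathrm{SU}(2)$.
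\end{proof}

\begin{example}
Every Oeljeklaus--Toma manifold of type $(n-1,1)$ occurs in (ii), by \eqref{otp}. The holonomy reduction does not determine the metric. Put $y_j:=\Im w_j$, and let $F$ be any smooth function on $\R^{n-1}$ which is periodic with respect to the logarithmic lattice of $U$. For $\varepsilon$ small, the potential
$$|z|^2+\frac{1+\varepsilon F(\log y_1,\dots,\log y_{n-1})}{y_1\cdots y_{n-1}}$$
defines an lcK structure with reducible Weyl holonomy on the same manifold.
\end{example}

\end{document}
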